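# A short proof of last-iterate convergence for mutation-driven multiplicative weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Ariu, Sakamoto, Toyoshima and Iwasaki proved that mutation-driven multiplicative weights (M2WU) converges at a linear rate in two-player zero-sum games. We prove their theorem with three elementary estimates and one chain of inequalities, and obtain better constants. The idea is that the progress made in one step and the discretization error are both controlled by the same χ²-divergence. We also give short, self-contained proofs of their other two theorems, on noisy feedback and on convergence to an exact equilibrium.

## 1. Setting and results

### The algorithm

Let $U$ be player 1's payoff matrix, with entries in $[-u,u]$. Vectors are indexed by the disjoint union of the action sets $A_1$ and $A_2$. Products and quotients of vectors are taken coordinatewise. Let $X=\Delta(A_1)\times\Delta(A_2)$, and let $X^\circ$ be the set of profiles with all coordinates positive. Put

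$$
M=\begin{pmatrix}0&U\\-U^\top&0\end{pmatrix},\qquad
v_i(x)=\sum_{a\in A_i}x_a(Mx)_a,\qquad
d_a(x)=(Mx)_a-v_i(x)\quad(a\in A_i).
$$

Thus $(Mx)_a$ is the payoff of action $a$, and $x$ is a Nash equilibrium exactly when $d(x)\le0$. The zero-sum property is $M^\top=-M$. Write $\mathrm{KL}(y,x)=\sum_a y_a\ln(y_a/x_a)$.

Fix a mutation rate $\mu\in(0,1]$, a reference profile $r\in X^\circ$ and a starting point $x^0\in X^\circ$. M2WU is the iteration

$$
x^{t+1}=T\Big(x^t,\ \eta_t\big[Mx^t+\mu(r/x^t-1)+\xi^t\big]\Big),
\qquad
T(x,y)_a=\frac{x_ae^{y_a}}{\sum_{b\in A_i}x_be^{y_b}}\quad(a\in A_i).
$$

Here $\xi^t$ is noise. *Full feedback* means $\xi^t=0$.

A *stationary point* of the replicator–mutator dynamics is a profile $p\in X$ with $p\,d(p)+\mu(r-p)=0$. Since $r>0$, no coordinate of $p$ can vanish, so the condition reads

$$
d(p)=\mu(1-r/p). \tag{1}
$$

Fix such a $p$. (It exists and is unique; see the end of Section 2.) Define

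$$
V(x)=\mathrm{KL}(p,x),\qquad \alpha=\min_a\frac{r_a}{p_a},\qquad R=\max_a\frac{r_a}{p_a},
$$

$$
\rho=\min\big\{\min_a x_a:\ V(x)\le V(x^0)\big\},\qquad
\zeta=\frac1{2u+\max_a r_a/\rho}.
$$

Since $V$ tends to infinity at the boundary, its sublevel sets are compact subsets of $X^\circ$. Hence $0<\rho\le1$.

### Previously known results

Abe et al. [1] prove three theorems. We call the first the main theorem.

- **Full feedback (Theorem 5.1).** Let $\beta=16R^2/\rho^2$ and $\gamma=16u^2$. For a constant step $0<\eta<\min\{\mu\alpha/(\mu^2\beta+\gamma),\zeta\}$,
$$V(x^t)\le\big(1-\eta(\mu\alpha-\eta(\mu^2\beta+\gamma))\big)^tV(x^0).$$
- **Noisy feedback (Theorem 5.6).** Suppose that, given the past, the noise has mean zero and $\mathbb P(|\xi^t_a|^2\ge s)\le Cs^{-\kappa}$ for some $\kappa>2$. Suppose also that the iterates stay bounded away from the boundary, and that $\eta_t\propto t^{-\lambda}$ with $1/\kappa<\lambda\le1$. Then $x^t\to p$ almost surely.
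- **Exact equilibrium (Theorem 6.1).** If the reference profile is repeatedly replaced by its stationary point, it converges to the set of Nash equilibria.

The continuous-time version of the first result is due to Abe, Sakamoto and Iwasaki [2].

I know of no simpler proofs than those in [1]. The later analysis of general perturbations in [3, §5.2] assumes that the perturbation is smooth relative to the regularizer. That assumption fails for M2WU, because the two Hessians are $\operatorname{diag}(r/x^2)$ and $\operatorname{diag}(1/x)$, whose ratio is unbounded.

### What is new

The main contribution is a short proof of the following statement.

**Theorem 1.** *Let $\Lambda=u+\mu R$. With full feedback and a constant step satisfying $0<\eta\le\zeta$ and $\eta<\mu\alpha/\Lambda^2$,*

$$
V(x^t)\le\big(1-\eta(\mu\alpha-\eta\Lambda^2)\big)^t\,V(x^0)\qquad\text{for all }t\ge0.
$$

Since $\Lambda^2\le2u^2+2\mu^2R^2\le(\mu^2\beta+\gamma)/8$, this covers every step size allowed in [1, Theorem 5.1] and gives a smaller contraction factor. The factor no longer involves $\rho$.

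The proof in [1] uses a dual representation of the iterates to split off the term $\mathrm{KL}(x^t,x^{t+1})$. It bounds that term by a double sum over pairs of actions, and then converts three different distances to $V$ separately. We keep the Lyapunov function $V$ but need none of these steps.

The table compares the proofs of all three theorems.

| Result of [1] | Original proof | Proof here |
|---|---|---|
| Theorem 5.1 | Five lemmas (one imported from [2]) and Pinsker's inequality | Three estimates in one norm (§2) |
| Theorem 5.6 | Asymptotic pseudotrajectory theory [4] and the continuous-time theorem of [2] | One supermartingale, for the larger range $1/(\kappa+1)<\lambda\le1$ (§3) |
| Theorem 6.1 | Four lemmas, including continuity of $r\mapsto p$ | One telescoping identity and strict complementarity, which we prove (§4) |

Section 5 is an optional addition that removes $\rho$ from the step-size condition as well.

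Theorem 1 uses only Cauchy–Schwarz, the triangle inequality, and

$$
\ln s\le s-1\quad(s>0),\qquad e^s\le1+s+s^2\quad(s\le1). \tag{2}
$$

The rest of the paper also uses three textbook facts:

- Brouwer's fixed-point theorem.
- Pinsker's inequality, which on $X$ gives $\|x-y\|_1\le2\sqrt{\mathrm{KL}(y,x)}$.
- A nonnegative supermartingale $(S_t)$ converges almost surely to a finite limit, and $\mathbb P(\sup_tS_t\ge c)\le\mathbb ES_0/c$ for $c>0$.

## 2. Proof of the main theorem

**Centering.** The profile $T(x,y)$ does not change if we add to $y$ a vector that is constant on each $A_i$. By (1), $Mp+\mu(r/p-1)$ is such a vector. Subtracting it, we can write the step from $x$ as $T(x,\eta(h+\xi))$, where

$$
h=M(x-p)+\mu\,\frac rp\,w,\qquad w=\frac{p-x}{x}.
$$

The definitions of $V$ and $T$ give, for any vector $y$,

$$
V(T(x,y))-V(x)=\sum_{i=1}^2\ln\sum_{a\in A_i}x_ae^{y_a}-\langle p,y\rangle. \tag{3}
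$$

**Three estimates.** Let $\|y\|_x^2=\sum_ax_ay_a^2$, so that $\|w\|_x^2$ is the χ²-divergence of $p$ from $x$. The following estimates hold at every $x\in X^\circ$.

Since $\langle x,w\rangle=0$,

$$
V(x)=\sum_ap_a\ln(1+w_a)\le\langle p,w\rangle=\langle p-x,w\rangle=\|w\|_x^2. \tag{4}
$$

Since $M$ is skew-symmetric,

$$
\langle x-p,h\rangle=-\mu\sum_a\frac{r_a}{p_a}x_aw_a^2\le-\mu\alpha\|w\|_x^2. \tag{5}
$$

For $a\in A_i$, Cauchy–Schwarz gives

$$
(M(x-p))_a^2\le u^2\Big(\sum_{b\notin A_i}x_b|w_b|\Big)^2\le u^2\sum_{b\notin A_i}x_bw_b^2.
$$

Multiplying by $x_a$ and summing over $a$ gives $\|M(x-p)\|_x\le u\|w\|_x$. By the triangle inequality,

$$
\|h\|_x\le\Lambda\|w\|_x. \tag{6}
$$

**One step.** Suppose that $V(x)\le V(x^0)$. Then $h_a\le2u+\mu r_a/x_a\le1/\zeta$, so $\eta h_a\le1$ for all $a$. Therefore

$$
\begin{aligned}
V(T(x,\eta h))-V(x)
&\le\sum_ax_a(e^{\eta h_a}-1)-\eta\langle p,h\rangle&&\text{by (3) and (2)}\\
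&\le\eta\langle x-p,h\rangle+\eta^2\|h\|_x^2&&\text{by (2)}\\
&\le-\eta(\mu\alpha-\eta\Lambda^2)\,\|w\|_x^2&&\text{by (5) and (6)}\\
&\le-\eta(\mu\alpha-\eta\Lambda^2)\,V(x)&&\text{by (4).}
\end{aligned}
$$

The coefficient $\eta(\mu\alpha-\eta\Lambda^2)$ is positive, and it is at most $1/4$ because $\mu\alpha\le\Lambda$. In particular the next iterate again satisfies $V\le V(x^0)$. Theorem 1 follows by induction. ∎

*Credit.* Estimates (4) and (5) occur in the continuous-time analysis of [2]. Using (2) to obtain a weighted second moment is standard for exponential weights [5]. Local norms have also been used in games with the log-barrier regularizer [6]. The simplification here comes from centering first and from (6), which bounds the error by the same quantity that measures the progress.

**Existence and uniqueness of $p$.** The continuous map

$$x\mapsto x+\frac{x\,d(x)+\mu(r-x)}{2u+\mu}$$

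preserves the sum over each $A_i$. It preserves nonnegativity because $d\ge-2u$. By Brouwer's theorem it has a fixed point in $X$, which is stationary. If $x$ is any stationary point, then $h$ is constant on each $A_i$. Hence $\langle x-p,h\rangle=0$, and (5) gives $x=p$.

**Exploitability.** The exploitability of $x$ is

$$\operatorname{explt}(x)=\sum_i\max_{a\in A_i}(Mx)_a=\sum_i\max_{a\in A_i}d_a(x).$$

It is $u$-Lipschitz in the $\ell_1$ norm, and (1) gives $\operatorname{explt}(p)\le2\mu$. By Pinsker's inequality,

$$\operatorname{explt}(x^t)\le\operatorname{explt}(p)+2u\sqrt{V(x^t)}\le2\mu+2u\sqrt{V(x^t)}.$$

Together with Theorem 1, this gives [1, Corollary 5.2].

## 3. Noisy feedback

Let $\mathbb E_t$ denote expectation conditional on the history before round $t$. This history determines $x^t$.

**Theorem 2.** *Let $m\ge2$ be real. Suppose that $\mathbb E_t\xi^t=0$ and that $\mathbb E_t\|\xi^t\|_\infty^{2m}$ is bounded by a constant. Suppose that the deterministic steps $\eta_t>0$ satisfy*

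$$\sum_t\eta_t=\infty,\qquad\sum_t\eta_t^{m+1}<\infty.$$

*Then $x^t\to p$ almost surely on the event $\{\inf_{t,a}x^t_a>0\}$.*

This contains [1, Theorem 5.6]. Integrating the tail bound assumed there gives $\mathbb E_t|\xi_a^t|^{2m}\le1+Cm/(\kappa-m)$ for every $m\in[2,\kappa)$. If $1/(\kappa+1)<\lambda\le1$, we can choose such an $m$ with $\lambda(m+1)>1$.

The step-size condition is the classical one of [4, Proposition 4.2]. The final step of the proof is the Robbins–Siegmund argument [7]. See [8] for recent work on noise and step sizes by the Lyapunov drift method.

**Proof.** Fix $L>V(x^0)$. Put $V_t=V(x^t)$ and $\tau=\inf\{t:V_t>L\}$. The letter $K$ denotes constants that may change from line to line. They depend only on the game, $\mu$, $r$, $m$, $L$, the moment bound, and an upper bound on the steps.

Work on the event $\{t<\tau\}$, and abbreviate

$$
x=x^t,\quad\eta=\eta_t,\quad g=h+\xi^t,\quad Y=1+\|g\|_\infty^2,\quad W=V_t+\eta.
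$$

Since $h$ is bounded on $\{V\le L\}$, we have $\mathbb E_tY^m\le K$.

The second derivative of $s\mapsto\ln\sum_{a\in A_i}x_ae^{sg_a}$ is a variance of the numbers $g_a$, so it is at most $\|g\|_\infty^2$. Hence (3) and Taylor's theorem give

$$
0\le V_{t+1}\le V_t+b,\qquad b=\eta\langle x-p,g\rangle+\eta^2\|g\|_\infty^2.
$$

By (4) and (5), $\mathbb E_tb\le-\mu\alpha\eta V_t+K\eta^2$. Pinsker's inequality and the bound $\eta\le K\sqrt W$ give

$$|b|\le\eta\big(\sqrt{V_t}+\eta\big)Y\le K\eta\sqrt W\,Y\le KWY.$$

Taylor's theorem for $s\mapsto s^m$ on $[0,\infty)$ now yields

$$
\begin{aligned}
\mathbb E_tV_{t+1}^m
&\le V_t^m+mV_t^{m-1}\mathbb E_tb+\tfrac{m(m-1)}2\,\mathbb E_t\big[(V_t+|b|)^{m-2}b^2\big]\\
&\le V_t^m-m\mu\alpha\eta V_t^m+K\eta^2W^{m-1}.
\end{aligned}
$$

For any $\delta>0$, the two cases $\eta\le\delta V_t$ and $\eta>\delta V_t$ show that

$$\eta W^{m-1}\le\delta(1+\delta)^{m-1}V_t^m+(1+1/\delta)^{m-1}\eta^m.$$

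Choose $\delta$ with $K\delta(1+\delta)^{m-1}\le\mu\alpha$. Since $m\ge2$, we obtain

$$
\mathbb E_tV_{t+1}^m\le V_t^m-\mu\alpha\eta_tV_t^m+K\eta_t^{m+1}\qquad\text{on }\{t<\tau\}.
$$

With this last constant $K$, put

$$
S_t=V_t^m+\mu\alpha\sum_{s<t}\eta_sV_s^m+K\sum_{s\ge t}\eta_s^{m+1}.
$$

Then $S_{t\wedge\tau}$ is a nonnegative supermartingale, so it converges almost surely. On $\{\tau=\infty\}$ it follows that $\sum_t\eta_tV_t^m<\infty$, and then that $V_t^m$ converges. The limit is $0$ because $\sum_t\eta_t=\infty$. Pinsker's inequality gives $x^t\to p$.

Finally, if $\inf_{t,a}x_a^t>0$, then $V_t$ is bounded, so $\tau=\infty$ for some integer $L$. A countable union over $L$ completes the proof. ∎

**Remark.** For small steps, the boundary hypothesis holds with high probability. Replace $\eta_t$ by $\varepsilon\eta_t$, where $0<\varepsilon\le1$. The constant $K$ can be chosen independently of $\varepsilon$, and the maximal inequality gives

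$$\mathbb P(\tau<\infty)\le L^{-m}\Big(V_0^m+K\varepsilon^{m+1}\sum_t\eta_t^{m+1}\Big).$$

Let $\varepsilon\to0$ and then $L\to\infty$. This shows that $\mathbb P(x^t\to p)\to1$ as $\varepsilon\to0$, with no assumption on the iterates.

## 4. Convergence to an exact equilibrium

As in [1, Theorem 6.1], the reference profile is replaced by the exact stationary point at each stage.

**Theorem 3.** *Let $r^0\in X^\circ$, and let $r^k$ be the stationary point for the reference profile $r^{k-1}$. Then there is a Nash equilibrium $y$ with $\mathrm{KL}(y,r^k)\to0$. In particular, $r^k\to y$.*

The proof in [1] treats the interior profiles whose KL distance from the equilibrium set lies in a given closed interval as a compact set. This can fail when some action is unused in every equilibrium. The argument below covers that case.

Since $v_1(x)+v_2(x)=\langle x,Mx\rangle=0$, all $x,y\in X$ satisfy

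$$
\langle y,d(x)\rangle=\langle y,Mx\rangle=-\langle x,d(y)\rangle. \tag{7}
$$

We need the classical strict complementarity theorem of Goldman and Tucker [9]. Its central-path proof (see [10]) takes only a few lines here, because stationary points can serve as the path.

**Lemma.** *There is a Nash equilibrium $z$ such that every action $a$ has $z_a>0$ or $d_a(z)<0$.*

**Proof.** Fix $r\in X^\circ$, and let $p^\nu$ be the stationary point with mutation rate $\nu$. Choose a sequence $\nu\to0$ along which $p^\nu\to z$. By (1),

$$\nu-d_a(p^\nu)=\nu r_a/p^\nu_a>0.$$

In the limit, $d(z)\le0$ and $z_ad_a(z)=0$ for all $a$. Substituting the same relation into $\langle z,d(p^\nu)\rangle+\langle p^\nu,d(z)\rangle=0$ and dividing by $\nu$ gives

$$
\sum_ar_a\left(\frac{z_a}{p^\nu_a}+\frac{-d_a(z)}{\nu-d_a(p^\nu)}\right)=2=\sum_ar_a.
$$

The bracket tends to $1$ if $z_a>0$ or $d_a(z)<0$, and it equals $0$ otherwise. Since every $r_a$ is positive, the second case cannot occur. ∎

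**Proof of Theorem 3.** By (1),

$$
r^{k-1}/r^k=1-d(r^k)/\mu. \tag{8}
$$

Let $\phi(s)=s-1-\ln s\ge0$. For every $y\in X$, (7) and (8) give

$$
\mathrm{KL}(y,r^k)-\mathrm{KL}(y,r^{k-1})
=\sum_ay_a\ln\frac{r_a^{k-1}}{r_a^k}
=\frac{\langle r^k,d(y)\rangle}\mu-\sum_ay_a\,\phi\Big(\frac{r_a^{k-1}}{r_a^k}\Big). \tag{9}
$$

We apply (9) twice.

First take $y=z$ from the lemma, and let $I$ be its support. Each action's contribution to either term on the right of (9) is nonpositive. The left side telescopes and $\mathrm{KL}\ge0$, so each contribution is summable over $k$. Hence:

- For $a\notin I$, we have $\sum_kr^k_a<\infty$.
- For $a\in I$, we have $r_a^{k-1}/r_a^k\to1$, so $d_a(r^k)\to0$ by (8).

Now let $y$ be a cluster point of $(r^k)$. Then $d_a(y)=0$ for $a\in I$. So the right side of (9) is at most $\varepsilon_k=(2u/\mu)\sum_{a\notin I}r_a^k$, which is summable. For every $k$,

$$
\limsup_{l\to\infty}\mathrm{KL}(y,r^l)\le\mathrm{KL}(y,r^k)+\sum_{j>k}\varepsilon_j.
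$$

The right side tends to $0$ along a subsequence with $r^k\to y$. Thus $\mathrm{KL}(y,r^k)\to0$, and the whole sequence converges to $y$.

Suppose that $d_a(y)>0$ for some $a$. Then $a\notin I$, and by (8) the positive sequence $r_a^k$ is eventually increasing. This contradicts its summability. Therefore $d(y)\le0$, and $y$ is a Nash equilibrium. ∎

The last two paragraphs are similar in spirit to Orabona's boundary argument for optimistic multiplicative weights [11].

## 5. Addendum: an explicit step size

The threshold $\zeta$ inherited from [1] can be very small. Suppose that action $a$ is strictly dominated by another action with margin $\delta$. Then (1) gives $p_a<\mu/\delta$. Lowering $p_a$ to $p_ae^{-V(x^0)/p_a}$ and moving the freed mass to the other action keeps $V\le V(x^0)$. Hence $\rho\le e^{-\delta V(x^0)/\mu}$.

A coordinatewise invariant avoids this loss.

**Proposition 4.** *Let $B=\max\{2u+2\mu,\ \mu\max_ar_a/x^0_a\}$. Theorem 1 remains true with $\zeta$ replaced by $1/(2u+B)$.*

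**Proof.** The condition $\eta\le\zeta$ was used only to ensure $\eta h_a\le1$. We have $h_a\le2u+s_a$, where $s=\mu r/x$. So it suffices to show that the bound $s\le B$, which holds initially, is preserved by a step.

Assume $s\le B$, so that $\eta s\le1$. Since $e^\theta\le1+2\theta$ on $[0,1]$,

$$
Z_i:=\sum_{b\in A_i}x_be^{\eta((Mx)_b+s_b)}\le e^{\eta u}(1+2\eta\mu)\le e^{\eta(u+2\mu)}.
$$

The function $\theta e^{-\eta\theta}$ increases on $[0,B]$. So for $a\in A_i$, the next value of $s_a$ is

$$
s_aZ_ie^{-\eta((Mx)_a+s_a)}\le s_ae^{-\eta s_a}e^{2\eta(u+\mu)}\le Be^{-\eta B}e^{\eta B}=B.\qquad∎
$$

For example, take $x^0=r$, so that $B=2u+2\mu$. Let $r_{\min}=\min_ar_a$. We have $\alpha\ge r_{\min}$, and (1) gives $\Lambda\le3u+\mu$. The step $\eta=\mu r_{\min}/(2(3u+\mu)^2)$ therefore satisfies both conditions, and

$$
V(x^t)\le\left(1-\Big(\frac{\mu\,r_{\min}}{6u+2\mu}\Big)^2\right)^tV(x^0).
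$$

Neither this step nor this contraction factor depends on the unknown point $p$.
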